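\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}
\newtheorem*{classical}{Theorems of Grauert and Quillen--Suslin}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}
\title[Serre's problem with prescribed growth]
{Serre's problem for entire functions of prescribed growth.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\rho>0$ we construct a rank two idempotent matrix of entire functions of order at most $\rho$ on $\C^2$, such that every holomorphic frame of its image has order at least $10\rho/9$. We also show that in two or more variables the Quillen--Suslin theorem fails, even stably, for every algebra of entire functions that is defined by a radial doubling weight and is larger than the polynomial ring.
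\end{abstract}

\maketitle

\section{Introduction.}\label{Introduction}

This article shows that the following two classical theorems \cite{Gr, Q, Su} have no counterpart at intermediate rates of growth:

\begin{classical}
Let $P$ be an idempotent matrix of entire functions on $\C^n$, of rank $k$. Then
\begin{itemize}
\item[(i)] there exist entire matrices $U$, $V$ such that $P=UV$ and $VU=I_k$,
\item[(ii)] if the entries of $P$ are polynomials, then those of $U$ and $V$ can be chosen to be polynomials.
\end{itemize}
\end{classical}

Thus finitely generated projective modules are free over the ring of all entire functions and over the ring of polynomials. Between these two rings lie the rings of entire functions of a given order and H\"ormander's algebras $A_p$ \cite{Ho}, which are the usual setting for division and interpolation problems \cite{BT, BL}. Serre's problem for these rings asks whether $U$ and $V$ can be chosen to grow no faster than $P$.

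The study of Grauert's theorem with growth conditions was begun by Griffiths \cite{G1} and by Cornalba and Griffiths \cite{CG}, who established such a principle for line bundles on affine varieties. For $k=1$ the order of growth can be preserved: one divides a nonzero column of $P$ by the canonical product of Lelong \cite{Le} associated with the common divisor of its entries. In higher rank there are degree bounds in the polynomial case \cite{FG}, uniform bounds on the disc due to Berndtsson and Rosay \cite{BR}, and versions of Grauert's theorem with boundary regularity (see \cite{Fo}). We know of no earlier result deciding whether the order can be preserved when $n,k\geq2$. We prove that it cannot.

To state the result we need some definitions. We write $|\cdot|$ for the largest modulus of an entry of a vector or a matrix. By a \emph{weight} we mean a continuous nondecreasing function $p:[0,\infty)\to[1,\infty)$ such that
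\begin{equation}\label{Weight}
p(e^t)\ \text{is convex in}\ t,\qquad p(2r)=O(p(r)),\qquad
\lim_{r\to\infty}\frac{p(r)}{\log r}=\infty .
\end{equation}
We denote by $A_p(\C^n)$ the algebra of entire functions $h$ with $\log|h(z)|\leq Cp(|z|)$ for some $C$. The limit in \eqref{Weight} exists by convexity. If it were finite and positive, $A_p$ would be the polynomial ring.

An \emph{$s$-stable trivialization} of an idempotent $P$ of rank two is a pair of holomorphic matrices $U$, $V$ satisfying
\begin{equation}\label{Trivialization}
UV=P\oplus I_s,\qquad VU=I_{s+2}.
\end{equation}
The image of $P$ is a stably free $A_p$-module exactly when \eqref{Trivialization} is solvable over $A_p$ for some $s\geq0$.

\begin{theorem}\label{Main} Let $n\geq2$ and let $p$ be a weight.\\
\indent Then
\begin{itemize}
\item[(i)] there exists an idempotent $4\times4$ matrix $P$ of rank two over $A_p(\C^n)$ whose image has trivial determinant and is not stably free,
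\item[(ii)] if $p(r)=1+r^{\rho}$ with $\rho>0$, then $P$ can be chosen so that for every $s\geq0$ all entire $s$-stable trivializations of $P$ satisfy
\begin{equation}\label{Order}
\limsup_{r\to\infty}\ \frac{\log r}{r^{10\rho/9}}\,
\log\max_{|z|\leq r}\big(|U(z)|+|V(z)|\big)>0,
\end{equation}
\item[(iii)] there exists an ideal of $A_p(\C^2)$ with three generators and only simple isolated zeros which cannot be generated by two elements.
\end{itemize}
\end{theorem}

{\bf Remark 1.} By Cramer's rule the entries of $V$ are quotients of polynomials in the entries of $U$ and $P$. An entire quotient of two functions of order at most $\sigma$ has order at most $\sigma$. Hence in (ii) the frame $U$ itself has order at least $10\rho/9$. In particular, Serre's problem has a negative answer for the ring of all entire functions of order at most $\rho$.

{\bf Remark 2.} The obstruction is already present on a bounded domain. We obtain numbers $M_j\to\infty$ and holomorphic idempotents $P_j$ on the unit bidisc, with $|P_j|\leq M_j$, such that every trivialization of $P_j$ on the bidisc of radius $1/2$ satisfies
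$$\log\sup\big(|U|+|V|\big)\geq c\,\frac{(\log M_j)^{10/9}}{\log\log M_j}.$$
So Grauert's theorem admits no polynomial bound, even after the domain is shrunk.

{\bf Remark 3.} We do not know the best exponent in \eqref{Order}. The theorem concerns a fixed order, and does not decide the version of the problem in \cite{G1, CG}, in which arbitrary finite orders are allowed.

{\bf Remark 4.} A cluster of $N$ points in $\C^2$ defines an idempotent of degree about $\sqrt N$. A trivialization of this idempotent presents the cluster as the degeneracy set of a matrix. We show that for a suitable cluster such a matrix must grow like a polynomial of degree at least $cN$. For this we use the $2$-form on the space of zero-cycles introduced by Mumford \cite{Mu}. We compute it by residues, as in the proofs of Abel's theorem (see \cite{G2}), and find that it has rank at most $N$ up to terms of very small volume. The volume is estimated by B\'ezout's theorem, in the spirit of Yomdin \cite{Yo}. A related algebraic phenomenon is van der Kallen's theorem \cite{vdK} that $SL_3(\C[x])$ has unbounded word length.

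\section{Residue formula for determinantal zero-cycles.}\label{Residues}

In this section we express Mumford's form of the degeneracy set of a polynomial matrix as an integral over finitely many circles. From now on $z=(x,y)\in\C^2$.

Let $\Phi$ be a holomorphic $(q+1)\times q$ matrix. We denote by $\Delta=\Delta(\Phi)$ the row of its signed maximal minors, and by $Z(\Phi)$ the set where $\Delta=0$. A point of $Z(\Phi)$ is \emph{simple} if $d\Delta$ has rank two there. Let $\mu$ be a minor of order $q-1$ which omits the rows $a$ and $b$ (for $q=1$ put $\mu=1$). The identity $\Delta\Phi=0$ and Cramer's rule give
\begin{equation}\label{Cramer}
\mu\,\Delta_j=\mu'_j\,\Delta_a+\mu''_j\,\Delta_b,
\end{equation}
where $\mu'_j$, $\mu''_j$ are zero or, up to sign, minors of order $q-1$. Each $d\Delta_j$ is a combination of minors of order $q-1$, so at a simple point some $\mu$ is nonzero. A simple point is therefore a nondegenerate solution of two equations $\Delta_a=\Delta_b=0$, and it moves holomorphically with $\Phi$.

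Fix $q,D\geq1$ and put $m=qD$. Let $\mathcal M$ be the space of $(q+1)\times q$ matrices of polynomials of degree at most $D$. To $\Phi\in\mathcal M$ we attach Gaeta's chain of linked determinantal sets (see \cite{PS}). Put $\Phi_q=\Phi$, and let $\Phi_{k-1}$ be the transpose of the matrix formed by the first $k-1$ rows of $\Phi_k$. Thus $\Phi_k$ has size $(k+1)\times k$. We set $Z(\Phi_0)=\emptyset$. For $1\leq k\leq q$ let $\varphi_k$ and $\psi_k$ be the minors of $\Phi_k$ obtained by deleting the last and the next to last row respectively. They have degree at most $kD\leq m$. Put $\mathcal C_k=\{\varphi_k=0\}$ and
$$\delta_k(x)=\varphi_k(x,0)\cdot\Res_y(\varphi_k,\partial_y\varphi_k)\cdot\Res_y(\varphi_k,\psi_k),$$
where in the resultants $\varphi_k$ and $\psi_k$ are given the formal degree $kD$. Then $\deg\delta_k\leq2m^2$. If $\delta_k(x)\neq0$, then $\varphi_k(x,\cdot)$ has $kD$ simple nonzero roots, and none of them is a root of $\psi_k(x,\cdot)$. We define $\delta^*_k(y)$ by interchanging $x$ and $y$.

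\begin{lemma}\label{Generic} For almost every $\Phi\in\mathcal M$ and every $k$ the curve $\mathcal C_k$ is smooth, and the common zeros of $\varphi_k,\psi_k$ are nondegenerate and form the disjoint union of $Z(\Phi_k)$ and $Z(\Phi_{k-1})$. Moreover, for every fixed $x$ the polynomial $\Phi\mapsto\delta_k(x)$ is not identically zero, and the same holds for $\delta_k^*$.
\end{lemma}
\begin{proof} Consider first constant $(k+1)\times k$ matrices. Let $\alpha,\beta$ be the last two rows, and let $\lambda$ be the vector of signed maximal minors of the first $k-1$ rows. The two minors in question are $\varphi=\lambda\cdot\alpha$ and $\psi=\lambda\cdot\beta$. Their common zero set is the union of $\{\text{rank}<k\}$ and $\{\lambda=0\}$. These are distinct irreducible varieties of codimension two, except that the second is empty for $k=1$.

We have $d\varphi\wedge d\psi\neq0$ wherever $\lambda\neq0$. The same holds at a general point of $\{\lambda=0\}$, because $d\lambda$ has rank two there. Hence the common zeros which are degenerate or lie on both varieties form a set of codimension at least three. The singular set of $\{\varphi=0\}$ is empty or has codimension four. Since $(\Phi,z)\mapsto\Phi_k(z)$ is a submersion, the first assertion follows from Sard's theorem.

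The bidiagonal $(k+1)\times k$ matrix with entries $1$ and $y^D$ has maximal minors $1,y^D,\dots,y^{kD}$. After a constant transformation of its rows, $\varphi_k$ and $\psi_k$ become nonzero multiples of $y^{kD}-1$ and $y^{kD}+1$. This proves the second assertion.
\end{proof}

Let $L$ be so large that
\begin{equation}\label{Kappa}
\kappa=\frac{L}{12qm^3}\geq C_0+6\log m,
\end{equation}
where $C_0$ is a sufficiently large absolute constant. Consider the radii
$$\mathcal R=\left\{e^{\pm2jm\kappa}:\ 1\leq j\leq5qm^2\right\}\subset\left(e^{-L},e^L\right).$$
The annuli $\mathcal A_r=\{|\log|x/r||<m\kappa\}$, $r\in\mathcal R$, are disjoint.

Suppose that $\delta_k$ has no zeros in $\mathcal A_r$. Then $\mathcal C_k$ is an unramified covering over $\mathcal A_r$. Each component $\gamma$ of $\mathcal C_k\cap\{|x|=r\}$ is the circle $|w|=1$ in an embedded annulus
$$x=rw^{\nu_\gamma},\qquad y=Y_\gamma(w),\qquad |\log|w||<\kappa,$$
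where $\nu_\gamma\leq m$ is the degree of the covering. We denote by $\Psi_\gamma(w)$ the restriction of $\psi_k$ to this annulus. If $\delta_k^*$ has no zeros in $\mathcal A_r$, we use the same notation for the components of $\mathcal C_k\cap\{|y|=r\}$, with $x$ and $y$ interchanged.

\begin{lemma}\label{Monomial} Let $h=Y_\gamma$ or $h=\Psi_\gamma$. Then there is an integer $a$ with $|a|\leq Cm^2$, where $C$ is absolute, such that
\begin{equation}\label{AlmostMonomial}
\left|\log\frac{h(e^{i\theta})}{h(1)}-ia\theta\right|\leq e^{-\kappa/2}
\qquad(0\leq\theta\leq2\pi).
\end{equation}
\end{lemma}
\begin{proof} The function $h$ has no zeros. By B\'ezout's theorem it is either constant or takes each value at most $m^2$ times. For $|\log|w||\leq\kappa-1$ consider $\log h(we^{\zeta})$ on the disc $|\zeta|<1$. Its image contains no disc of radius greater than $\pi m^2$, since such a disc contains $m^2+1$ points congruent modulo $2\pi i$. Bloch's theorem now gives $|wh'(w)/h(w)|\leq Cm^2$.

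The constant term of the Laurent series of $wh'/h$ is the winding number $a$ of $h$. For $j\neq0$ the $j$-th coefficient is at most $Cm^2e^{-|j|(\kappa-1)}$. Integrating along $|w|=1$ and using \eqref{Kappa} we obtain \eqref{AlmostMonomial}.
\end{proof}

We can now prove the residue formula. All differentials in its statement are taken with respect to $\Phi$.

\begin{proposition}\label{Formula} Let $\Phi\in\mathcal M$ be such that none of the polynomials $\delta_k,\delta^*_k$ vanishes identically. Suppose that $Z(\Phi)\cap\{|z|<e^L\}$ consists of simple points $(x_i',y_i')$, $i=1,\dots,N$, with $1/2\leq|x_i'|,|y_i'|\leq2$.\\
\indent Then there is a family of circles $\gamma$ as above, contained in $\{e^{-L}<|x|,|y|<e^L\}$ and satisfying $\sum_\gamma\nu_\gamma\leq4qm$, such that at the point $\Phi$
\begin{equation}\label{Abel}
\sum_{i=1}^Nd\log x_i'\wedge d\log y_i'
=\sum_\gamma\pm\frac{\nu_\gamma}{2\pi}\int_0^{2\pi}
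\Big(d\log Y_\gamma(e^{i\theta})\wedge d\log\Psi_\gamma(e^{i\theta})\Big)\,d\theta .
\end{equation}
\end{proposition}
\begin{proof} The polynomials $\delta_k$ have at most $2qm^2$ zeros in all. So we can choose $r_1<1<r_2$ in $\mathcal R$ whose annuli contain none of them. The curves $\mathcal C_k$ have at most $2qm$ circles over $|x|=r_1$ and $|x|=r_2$. By Lemma~\ref{Monomial}, on each of these circles $|y|$ takes at most one value from $\mathcal R$. Since $2qm^2+2qm<5qm^2$, we can choose $r_3<1<r_4$ in $\mathcal R$, different from these values, whose annuli contain no zeros of the $\delta^*_k$. Put
$$\Pi=\{r_1<|x|<r_2,\ r_3<|y|<r_4\}.$$
The curves $\mathcal C_k$ avoid the four corner tori of $\Pi$. Hence the sets $\mathcal C_k\cap\partial\Pi$ consist of circles $\gamma$, with $\sum\nu_\gamma\leq4qm$.

These circles persist under small perturbations of $\Phi$, and $Z(\Phi)\cap\overline\Pi$ continues to consist of $N$ simple points. Both sides of \eqref{Abel} are continuous in $\Phi$. We may therefore keep $\Pi$ fixed and assume that $\Phi$ is as in Lemma~\ref{Generic}.

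Fix $k$ and drop it from the notation. Take two tangent vectors to $\mathcal M$, and let $\dot\varphi,\dot\psi$ and $\varphi',\psi'$ be the corresponding variations of $\varphi,\psi$. On $\mathcal C$ consider the meromorphic form
$$\omega=\frac{\varphi'\dot\psi-\dot\varphi\psi'}{xy\,\psi}\cdot\frac{dx}{\partial_y\varphi},
\qquad\text{where}\quad\frac{dx}{\partial_y\varphi}=-\frac{dy}{\partial_x\varphi}.$$
Its only poles in $\Pi$ are the zeros of $\psi$. Along $\mathcal C$ we have $d\psi=-\mathcal J\,dx/\partial_y\varphi$, where $\mathcal J=\partial(\varphi,\psi)/\partial(x,y)$. So the residue at a zero of $\psi$ equals
$$\frac{\dot\varphi\psi'-\varphi'\dot\psi}{xy\,\mathcal J}=\frac{\dot xy'-x'\dot y}{xy},$$
where $(\dot x,\dot y)$ and $(x',y')$ are the two variations of this zero. This is the value of $d\log x\wedge d\log y$ on our pair of vectors.

On a circle $\gamma$ over $|x|=r$ the variations at fixed $x$ are $\dot Y=-\dot\varphi/\partial_y\varphi$ and $\dot\Psi=\dot\psi+\dot Y\partial_y\psi$, and likewise for the second vector. Hence on $\gamma$
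$$\omega=\frac{\dot Y\Psi'-Y'\dot\Psi}{Y\Psi}\cdot\frac{dx}{x}
=\frac{\dot Y\Psi'-Y'\dot\Psi}{Y\Psi}\cdot i\nu_\gamma\,d\theta .$$
Over $|y|=r$ the last expression is the same up to sign.

The residue theorem on $\mathcal C_k\cap\Pi$ now gives a formula of the form \eqref{Abel} for the common zeros of $\varphi_k,\psi_k$ in $\Pi$. We multiply it by $(-1)^{q-k}$ and sum over $k$. The splitting of these zeros in Lemma~\ref{Generic} persists for nearby matrices. So the points of $Z(\Phi_k)$ with $k<q$ cancel, and we obtain \eqref{Abel}.
\end{proof}

\section{Division and interpolation on clusters.}\label{Clusters}

In this section we describe an open set of configurations of $N$ points, each of which is part of a complete intersection of two curves of degree $2\sqrt N$. For a power series $h=\sum h_{ab}x^ay^b$ we put $\|h\|_r=\sum|h_{ab}|r^{a+b}$, and for a matrix we take the largest norm of an entry. This norm is submultiplicative on power series, and
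\begin{equation}\label{Norms}
\sup_{|z|\leq r}|h|\leq\|h\|_r\leq4\sup_{|z|\leq2r}|h| .
\end{equation}

Let $\ell$ be a large integer, put $N=\ell^2$, and let $z^0_1,\dots,z^0_N$ be the solutions of $x^\ell=y^\ell=1$. We denote by $\mathcal B\subset\mathcal B'\subset\C^{2N}$ the polydiscs of configurations $Z=(z_1,\dots,z_N)$ given by $|z_i-z^0_i|<\ell^{-6}$ and $|z_i-z^0_i|<\ell^{-5}$ respectively. We also write $Z$ for the set $\{z_1,\dots,z_N\}$.

\begin{lemma}\label{Cluster} For large $\ell$ and $Z\in\mathcal B'$ there exist polynomials $f=f_Z$, $g=g_Z$, $t=t_Z$ of degree at most $4\ell$, depending holomorphically on $Z$, with the following properties.
\begin{itemize}
\item[(a)] We have $f=x^{2\ell}+f_0$ and $g=y^{2\ell}+g_0$, where $f_0,g_0$ have degree at most $2\ell-2$ and $\|f_0\|_1,\|g_0\|_1\leq2$.
\item[(b)] The common zeros of $f,g$ form a set $\widehat Z\supset Z$ of $4N$ points in $\{|z|\leq2\}$. Every function $h$ on $\widehat Z$ is interpolated by a polynomial of degree at most $4\ell$ whose norm $\|\cdot\|_1$ is at most $4\ell\max|h|$. The polynomial $t$ is such an interpolant, equal to $0$ on $Z$ and to $1$ on $\widehat Z\setminus Z$.
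\item[(c)] At the points of $Z$ the inverse of the Jacobian matrix of $(f,g)$ has norm at most $1$. If $|f|,|g|,|t|\leq\epsilon\leq\ell^{-3}$ at a point $z\in\C^2$, then $z$ is within distance $\epsilon$ of $Z$.
\item[(d)] If $r\geq2$, $\|h\|_r<\infty$ and $h=0$ on $\widehat Z$, then $h=uf+vg$ with $\|u\|_r,\|v\|_r\leq\|h\|_r$. The series $u,v$ do not depend on $r$.
\end{itemize}
\end{lemma}
\begin{proof} Let $h$ have degree less than $k$ in each variable. By Parseval's identity $\|h\|_1$ is at most $k$ times the maximum of $|h|$ on the grid $x^k=y^k=1$. If the points of the grid are moved by at most $\delta\leq1/(8k^2)$, the values of $h$ change by at most $4k\delta\|h\|_1$. Hence
\begin{equation}\label{Interpolation}
\|h\|_1\leq2k\max|h|,
\end{equation}
with the maximum taken over the perturbed grid. In particular, interpolation on the perturbed grid by such polynomials exists and is unique.

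Taking $k=\ell$, we find $\alpha,\beta$ with $\|\alpha\|_1,\|\beta\|_1\leq8\ell^{-3}$ such that $f=x^{2\ell}-1+\alpha$ and $g=y^{2\ell}-1+\beta$ vanish on $Z$. This gives (a).

If $|f(z)|,|g(z)|\leq\ell^{-3}$, then $|z|^{2\ell}\leq2$, and so $|x^{2\ell}-1|,|y^{2\ell}-1|\leq17\ell^{-3}$. Thus $z$ lies within $O(\ell^{-4})$ of a point $(x_0,y_0)$ with $x_0^{2\ell}=y_0^{2\ell}=1$. On the bidisc of radius $\ell^{-3}$ about such a point, the Jacobian matrix of $(f,g)$ is $\operatorname{diag}(2\ell/x_0,2\ell/y_0)+O(\ell^{-1})$. So $(f,g)$ does not decrease distances on this bidisc and has exactly one zero in it. Now \eqref{Interpolation} with $k=2\ell$ gives (b). The holomorphic dependence on $Z$ follows from the implicit function theorem.

The first claim of (c) has just been proved. A point $z$ as in the second claim is within $\epsilon$ of some $z'\in\widehat Z$. The derivatives of $t$ are $O(\ell^2)$ near $z'$, so $|t(z')|<1$, and therefore $z'\in Z$.

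For (d) we sort the monomials of $h$ by a fixed rule and write $h=x^{2\ell}u+y^{2\ell}v+h_0$. Here $h_0$ has degree less than $2\ell$ in each variable, and $r^{2\ell}(\|u\|_r+\|v\|_r)+\|h_0\|_r=\|h\|_r$. Then
$$\|h-uf-vg-h_0\|_r=\|uf_0+vg_0\|_r\leq2r^{-2}\|h\|_r\leq\tfrac12\|h\|_r .$$
Iterating, we get $h=uf+vg+h_0$ with $\|u\|_r+\|v\|_r\leq2r^{-2\ell}\|h\|_r$ and with $h_0$ of the same form. Since $h_0$ vanishes on $\widehat Z$, it is zero by \eqref{Interpolation}.
\end{proof}

\section{Estimate for the volume of determinantal clusters.}\label{Volume}

In this section we use formula \eqref{Abel} to find a cluster which is not the degeneracy set of any matrix of moderate size.

\begin{proposition}\label{Local} For every $q\geq1$ there exist $c(q)>0$ and $\ell(q)$ with the following property. Let $\ell\geq\ell(q)$, $N=\ell^2$, $L\geq N^4\log^2N$ and $T=e^L$.\\
\indent Then there exists $Z\in\mathcal B$ such that any matrices of power series $\Phi$ and $\Gamma$, of sizes $(q+1)\times q$ and $(q+1)\times3$, with
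\begin{equation}\label{Presentation}
\Delta(\Phi)=0\ \text{on}\ Z,\qquad\Delta(\Phi)\,\Gamma=(f_Z,g_Z,t_Z)
\end{equation}
satisfy $\max\big(\|\Phi\|_{T^2},\|\Gamma\|_{T^2}\big)>T^{c(q)N}$.
\end{proposition}

We argue by contradiction. For the rest of the section we assume that for every $Z\in\mathcal B$ equations \eqref{Presentation} have a solution with $\|\Phi\|_{T^2},\|\Gamma\|_{T^2}\leq\Lambda$, where $\Lambda=T^{cN}$. We use the notation of Section~\ref{Residues} with
$$D=\left\lfloor N/(8q^2)\right\rfloor,\qquad\text{and we put}\qquad\varepsilon=T^{-D}.$$
Then $4qm\leq N/2$ and $\kappa\geq L/N^3$, so \eqref{Kappa} holds for large $\ell$.

The letter $C$ denotes constants that depend only on $q$. We take $\ell$ so large that $\Lambda\geq T$. Then constants and fixed powers of $N$ are absorbed by $\Lambda$, and the exponents in the finitely many expressions $\Lambda^C$ below do not depend on $c$. We choose $c=c(q)$ so small that each of these expressions is at most $\varepsilon^{-1/3}$.

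In the first lemma we place approximate solutions of \eqref{Presentation} on an algebraic manifold of controlled degree. Let $\Xi$ be the space of pairs $\xi=(\Phi,\Gamma)$ of matrices of the above sizes whose entries are polynomials of degree at most $D$. Its real dimension is at most $CN^2$.

\begin{lemma}\label{Manifold} There exist a smooth manifold $X\subset\C^{2N}\times\Xi$ of real dimension $4N$ and an open subset $X_0\subset X$ whose projection to $\C^{2N}$ is $\mathcal B$, such that
\begin{itemize}
\item[(i)] $X$ is defined by real polynomial equations of degree at most $CNL$ with independent differentials,
\item[(ii)] at every point $(Z,\Phi,\Gamma)\in X_0$ we have
\begin{equation}\label{Approximate}
\begin{gathered}
\|\Phi\|_T,\ \|\Gamma\|_T\leq\Lambda^C,\qquad
\max_i|\Delta(\Phi)(z_i)|\leq\Lambda^C\varepsilon,\\
\|\Delta(\Phi)\Gamma-(f_Z,g_Z,t_Z)\|_T\leq\Lambda^C\varepsilon .
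\end{gathered}
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof} The coefficients of $f_Z,g_Z,t_Z$ are holomorphic and bounded by $4\ell$ on $\mathcal B'$. Replace them by their Taylor polynomials in $Z$ of degree $\lceil NL\rceil$ at the center, and call the resulting row $h_Z$. On $\mathcal B$ the error in the norm $\|\cdot\|_T$ is at most $C\ell^3T^{4\ell}\ell^{-NL}\leq\varepsilon$.

Put $[h]^2=\sum|h_{ab}|^2T^{2(a+b)}$, and sum over the entries when $h$ is a matrix or a pair of matrices. On polynomials of degree at most $N$ this Euclidean norm is within a factor $CN$ of $\|\cdot\|_T$. Consider the real polynomial
$$\Theta(Z,\xi)=[\xi]^2+\varepsilon^{-2}\Big([\Delta(\Phi)\Gamma-h_Z]^2
+\sum_{i,j}|\Delta_j(\Phi)(z_i)|^2\Big),$$
whose degree is at most $CNL$. Truncating the assumed solution of \eqref{Presentation} at degree $D$ changes it by at most $\Lambda\varepsilon$ in $\|\cdot\|_T$. Hence $\min_\xi\Theta(Z,\xi)\leq\Lambda^{C_1}$ for all $Z\in\mathcal B$, where $C_1$ depends only on $q$.

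By Sard's theorem the map $\nabla_\xi\Theta:\C^{2N}\times\Xi\to\Xi$ has a regular value $\eta$ with $[\eta]\leq1$. Put
$$X=\{\nabla_\xi\Theta=\eta\},\qquad
X_0=\{(Z,\xi)\in X:\ Z\in\mathcal B,\ \Theta(Z,\xi)<\Lambda^{C_1+1}\}.$$
Properties (i) and (ii) are immediate. For $Z\in\mathcal B$ the function $\Theta(Z,\xi)-\langle\eta,\xi\rangle$ attains its minimum at some $\xi$. Since $|\langle\eta,\xi\rangle|\leq\sqrt\Theta$, we have $(Z,\xi)\in X_0$. So $X_0$ projects onto $\mathcal B$.
\end{proof}

Let $\mathcal V\subset\mathcal M$ be the polydisc of matrices $\Upsilon$ all of whose coefficients have modulus less than $\varepsilon^2$. For $\Upsilon\in\mathcal V$ we have $\|\Upsilon\|_T\leq N^2\varepsilon$. So \eqref{Approximate} remains true, with a larger $C$, when $\Phi$ is replaced by $\Phi+\Upsilon$.

\begin{lemma}\label{Zeros} Let $Z\in\mathcal B$ and let $\Phi,\Gamma$ satisfy \eqref{Approximate}. Then $Z(\Phi)\cap\{|z|<T\}$ consists of $N$ simple points $z_i'$ with $|z_i'-z_i|\leq\varepsilon^{1/2}$.
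\end{lemma}
\begin{proof} At a point of $Z(\Phi)$ with $|z|<T$ we have $|f|,|g|,|t|\leq\Lambda^C\varepsilon$. By Lemma~\ref{Cluster}(c) this point lies within $\varepsilon^{1/2}$ of some $z_i$.

At $z_i$ we have $d\Delta\cdot\Gamma=(df,dg,dt)+O(\Lambda^C\varepsilon)$. So the smaller singular value of $d\Delta$ is at least $\Lambda^{-C}$. It follows that some minor $\mu$ of order $q-1$ satisfies $|\mu(z_i)|\geq\Lambda^{-C}$. Differentiating \eqref{Cramer} at $z_i$ we get
$$\mu\,d\Delta_j=\mu_j'\,d\Delta_a+\mu_j''\,d\Delta_b+O(\Lambda^C\varepsilon).$$
Hence the inverse of the Jacobian matrix of $(\Delta_a,\Delta_b)$ at $z_i$ has norm at most $\Lambda^C$.

The first and second derivatives of all minors are at most $\Lambda^C$ on $|z|\leq3$, and $|\Delta(z_i)|\leq\Lambda^C\varepsilon$. By the contraction principle there is a bidisc of radius $\Lambda^{-C}>\varepsilon^{1/2}$ about $z_i$ on which $\mu\neq0$ and $(\Delta_a,\Delta_b)$ has exactly one zero, which is nondegenerate. By \eqref{Cramer} this zero belongs to $Z(\Phi)$.
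\end{proof}

We call a matrix in $\mathcal M$ \emph{good} if none of its polynomials $\delta_k,\delta_k^*$ vanishes identically and if, for all $k$ and all $r\in\mathcal R$,
\begin{equation}\label{Good}
|\Res_y(\varphi_k,\psi_k)(r)|>e^{-N^5L},\qquad|\Res_x(\varphi_k,\psi_k)(r)|>e^{-N^5L}.
\end{equation}

\begin{lemma}\label{Perturbation} There exists $\Upsilon\in\mathcal V$ such that the open set
$$X_1=\{(Z,\Phi,\Gamma)\in X_0:\ \Phi+\Upsilon\ \text{is good}\}$$
projects onto a subset of $\mathcal B$ of volume at least $N^{-CN}$.
\end{lemma}
\begin{proof} Fix a point of $X_0$ and choose $\Upsilon$ uniformly at random. By Lemma~\ref{Generic} the condition on $\delta_k,\delta_k^*$ holds almost surely.

Let $Q$ be the first resultant in \eqref{Good} for the matrix $\Phi+\Upsilon$. It is a determinant of order at most $N$, and its rows have $\ell^1$-norm at most $\Lambda^C\leq T^N$. So $\log|Q|\leq N^2L$.

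On the other hand, $Q$ is a polynomial with integer coefficients and of degree at most $2qm\leq N$ in the coefficients of the one-variable matrix $(\Phi+\Upsilon)(r,y)$. This polynomial is nonzero by Lemma~\ref{Generic}. Fix the coefficients of the monomials of $\Upsilon$ that contain $x$. Then the arguments of $Q$ are independent and uniformly distributed in discs of radius $\varepsilon^2$. The mean of $\log|w-w_0|$ over such a disc is at least $\log\varepsilon^2-1/2$ for every $w_0$. We apply this to one variable at a time, passing each time to the leading coefficient. The last coefficient is a nonzero integer, and therefore
$$\mathbb E\log|Q|\geq N\left(\log\varepsilon^2-1/2\right)\geq-N^2L.$$

By Markov's inequality each condition in \eqref{Good} fails with probability at most $2N^{-3}$. There are $20q^2m^2\leq N^2$ conditions, so $\Phi+\Upsilon$ is good with probability at least $1/2$. Since $X_0$ projects onto $\mathcal B$, Fubini's theorem gives an $\Upsilon$ for which the projection of $X_1$ has at least half the volume of $\mathcal B$.
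\end{proof}

It remains to estimate the same volume from above.

\begin{proof}[Proof of Proposition~\ref{Local}] Write $z_i=(x_i,y_i)$ and consider on $X_1$ the form
$$\Omega=\sum_{i=1}^Nd\log x_i\wedge d\log y_i .$$
By Lemma~\ref{Perturbation} and the area formula
\begin{equation}\label{Lower}
\int_{X_1}\left|\Omega^N\wedge\overline\Omega^N\right|\geq N^{-CN}.
\end{equation}

Fix a point of $X_1$. By Lemma~\ref{Zeros}, Proposition~\ref{Formula} applies to $\Phi+\Upsilon$. We call the germs
$$x_i,\quad y_i,\quad x_i',\quad y_i',\quad Y_\gamma(e^{i\theta}),\quad\Psi_\gamma(e^{i\theta})$$
at this point \emph{marks}. Every mark $\beta$ satisfies
\begin{equation}\label{MarkSize}
|\log|\beta||\leq3N^5L .
\end{equation}
Only the lower bound for $\Psi_\gamma$ needs comment. The resultant in \eqref{Good} is a combination of $\varphi_k$ and $\psi_k$ with polynomial cofactors of degree less than $m$. The coefficients of these cofactors are minors of the Sylvester matrix, so they are at most $T^{N^2}$. Evaluating at the point $w=1$ of $\gamma$ we get $|\Psi_\gamma(1)|\geq e^{-2N^5L}$, and Lemma~\ref{Monomial} extends the bound to all $\theta$.

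Now we use the identity
$$d\log\alpha\wedge d\log\beta-d\log\alpha_0\wedge d\log\beta_0
=d\log\frac{\alpha}{\alpha_0}\wedge d\log\beta-d\log\frac{\beta}{\beta_0}\wedge d\log\alpha_0$$
to compare $z_i$ with $z_i'$, and the point $w=e^{i\theta}$ of $\gamma$ with the point $w=1$. Formula \eqref{Abel} becomes
$$\Omega=\Omega_*+\frac1{2\pi}\int_0^{2\pi}\Omega_\theta\,d\theta,\qquad
\Omega_*=\sum_\gamma\pm\nu_\gamma\,d\log Y_\gamma(1)\wedge d\log\Psi_\gamma(1).$$
Here $\Omega_\theta$ is a sum of at most $3N$ forms $\pm d\log\alpha\wedge d\log\beta$, in which $\beta$ is a mark and $\alpha$ is one of the quotients
\begin{equation}\label{Quotients}
\frac{x_i}{x_i'},\qquad\frac{y_i}{y_i'},\qquad
\frac{Y_\gamma(e^{i\theta})}{Y_\gamma(1)},\qquad
\frac{\Psi_\gamma(e^{i\theta})}{\Psi_\gamma(1)} .
\end{equation}
Since $\sum\nu_\gamma\leq N/2$, we have $\Omega_*^j=0$ for $j>N/2$.

The form $\Omega^N\wedge\overline\Omega^N$ is the average over $\vartheta=(\theta_1,\dots,\theta_{2N})\in[0,2\pi]^{2N}$ of
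$$\bigwedge_{j\leq N}\left(\Omega_*+\Omega_{\theta_j}\right)\wedge
\bigwedge_{j>N}\overline{\left(\Omega_*+\Omega_{\theta_j}\right)} .$$
We expand this product, discard the terms with more than $N/2$ factors $\Omega_*$ or more than $N/2$ factors $\overline\Omega_*$, and separate real and imaginary parts. The result is a sum of at most $N^{CN}$ terms $d\chi_1\wedge\dots\wedge d\chi_{4N}$ with coefficients of modulus one. Each $\chi_j$ is the logarithm of the modulus, or the argument, of a mark or of a quotient \eqref{Quotients}. In every term at least $N$ of the $\chi_j$ come from quotients.

Each $\chi_j$ takes its value in a set $\mathcal E_j$ which does not depend on the point of $X_1$. For a mark we take the interval given by \eqref{MarkSize}, or the whole circle. For a quotient we use Lemmas~\ref{Monomial} and \ref{Zeros}, and take the $e^{-\kappa/2}$-neighborhood of $0$ in the line, or of the set $\{a\theta:\ a\in\mathbb Z,\ |a|\leq CN^2\}$ in the circle. Thus
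\begin{equation}\label{Ranges}
\prod_{j=1}^{4N}|\mathcal E_j|\leq(NL)^{CN}e^{-\kappa N/2}.
\end{equation}

We fix $\vartheta$ and describe the marks algebraically. To each occurrence of $x_i'$ or $y_i'$ in a term we attach an auxiliary point of $\C^2$. It is a nondegenerate solution of two equations $\Delta_a=\Delta_b=0$ for the matrix $\Phi+\Upsilon$. To each occurrence of $Y_\gamma$ or $\Psi_\gamma$ we attach an auxiliary point of $\C$. It is a simple root of $\varphi_k(re^{i\nu\theta},\cdot)$ or of $\varphi_k(\cdot,re^{i\nu\theta})$, where $r\in\mathcal R$, $\nu\leq m$ and $\theta\in\{0,\theta_1,\dots,\theta_{2N}\}$. Every mark is then a polynomial of degree at most $CN$ in $Z$, $\xi$ and the auxiliary variables.

By the \emph{type} of a term we mean the list of these auxiliary equations, together with the formulas expressing $\chi_1,\dots,\chi_{4N}$ through the marks. The type determines the sets $\mathcal E_j$. A term involves at most $6N$ marks, so there are at most $N^{CN}$ possible types.

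For a given type let $\widetilde X$ consist of the points of $X$ together with all nondegenerate solutions of the auxiliary equations for which the marks are nonzero. Then $\widetilde X\to X$ is a local diffeomorphism, and $\chi=(\chi_1,\dots,\chi_{4N})$ is a smooth map on $\widetilde X$. A term of this type at a point of $X_1$ is the value of $d\chi_1\wedge\dots\wedge d\chi_{4N}$ at one of its preimages in $\widetilde X\cap\chi^{-1}(\prod\mathcal E_j)$. Therefore
\begin{equation}\label{Upper}
\int_{X_1}\left|\Omega^N\wedge\overline\Omega^N\right|
\leq N^{CN}\sup_{\vartheta,\ \text{type}}\
\int_{\widetilde X\cap\chi^{-1}(\prod\mathcal E_j)}|d\chi_1\wedge\dots\wedge d\chi_{4N}| .
\end{equation}

By the area formula the last integral is at most $\prod|\mathcal E_j|$ times the largest number of regular points in a fiber of $\chi$. The equation $\log|\alpha/\beta|=\sigma$ implies $|\alpha|^2=e^{2\sigma}|\beta|^2$, and the equation $\arg(\alpha/\beta)=\sigma$ implies $\operatorname{Im}(e^{-i\sigma}\alpha\bar\beta)=0$. In each case the differentials of the two equations differ by a nonzero factor. So a regular point of a fiber is a nondegenerate solution of a square system of at most $CN^2$ real polynomial equations of degree at most $CNL$. By B\'ezout's theorem there are at most $(NL)^{CN^2}$ such points.

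Combining \eqref{Lower}, \eqref{Ranges} and \eqref{Upper} we obtain
$$N^{-CN}\leq(NL)^{CN^2}e^{-\kappa N/2}.$$
Since $\kappa\geq L/N^3$ and $L\geq N$, this gives $L/\log L\leq CN^4$. For large $N$ this contradicts $L\geq N^4\log^2N$.
\end{proof}

\section{Proof of Theorem~\ref{Main}.}\label{Proof}

We place the clusters of Proposition~\ref{Local} along a lacunary sequence and combine them into a single idempotent. It suffices to treat $n=2$, because a matrix on $\C^2$ may be regarded as a matrix on $\C^n$, and its trivializations restrict to $\C^2$. In this section constants may depend on $p$.

Let $K(R)$ be the right derivative of $t\mapsto p(e^t)$ at $t=\log R$, rounded up to an integer. By \eqref{Weight} we have $K(R)\to\infty$ and $K(R)\leq Cp(R)$. Once the derivative is at least $1$, rounding at most doubles it, and convexity gives
\begin{equation}\label{Tangent}
(r/R)^{K(R)}\leq e^{2p(r)-p(R)}\qquad\text{for all}\ r\geq0 .
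\end{equation}

Let $(q_j)_{j\geq10}$ be a sequence in which every positive integer occurs infinitely often. For radii $R_j$ to be chosen we put $p_j=p(R_j)$, $K_j=K(R_j)$ and
\begin{equation}\label{Parameters}
\ell_j=\left\lfloor\min\left\{\frac{p_j^{1/9}}{\log p_j},\ \frac{K_j}{2^j},\
\frac{\sqrt{R_j}}{2^j},\ \frac{p(\sqrt{R_j})}{2^j}\right\}\right\rfloor,
\qquad N_j=\ell_j^2,\qquad L_j=\frac{p_j}{\ell_j}.
\end{equation}
For fixed $j$ we have $\ell_j\to\infty$ as $R_j\to\infty$. So we can choose the radii with $R_{j+1}\geq4R_j^2$ and $\ell_j\geq\max(j,\ell(q_j))$. Then $L_j\geq N_j^4\log^2N_j$. Let $Z_j$ be the configuration given by Proposition~\ref{Local} for $q_j,\ell_j,L_j$.

We introduce the coordinates and the bidiscs
$$\zeta_j(z)=e^{3L_j}\left(\frac{x}{R_j}-1,\ \frac{y}{R_j}-1\right),\qquad
B_j=\left\{|z-(R_j,R_j)|\leq R_j/2\right\},$$
and use $\zeta_j$ to regard $Z_j\subset\widehat Z_j$ as subsets of $B_j$. Put $f_j=e^{-6p_j}f_{Z_j}\circ\zeta_j$ and $g_j=e^{-6p_j}g_{Z_j}\circ\zeta_j$. By Lemma~\ref{Cluster}(a)
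\begin{equation}\label{Factor}
\left|f_j(z)-(x/R_j-1)^{2\ell_j}\right|\leq2e^{-6L_j}\left(1+|z|/R_j\right)^{2\ell_j},
\end{equation}
and the same holds for $g_j$ with $y$ in place of $x$.

\begin{lemma}\label{Products} The product of any subfamily of $\{f_k,g_k\}_{k\geq10}$ converges locally uniformly and is bounded by $e^{Cp(|z|)}$, with $C$ independent of the subfamily. If the subfamily contains neither $f_j$ nor $g_j$, then the product has modulus at least $1/2$ on $B_j$.
\end{lemma}
\begin{proof} For $|z|\leq\sqrt{R_k}$ estimate \eqref{Factor} gives $|f_k-1|,|g_k-1|\leq2^{2-k}$. This proves convergence. Next,
\begin{equation}\label{LogBound}
\ell_k\log(1+r/R_k)\leq3\cdot2^{-k}p(r)\qquad(r\geq0).
\end{equation}
Indeed, for $r\leq\sqrt{R_k}$ the left-hand side is at most $2^{-k}$. For larger $r$ it is at most $\ell_k+\ell_k\log^+(r/R_k)$, and we apply \eqref{Parameters} and \eqref{Tangent}. Estimates \eqref{Factor} and \eqref{LogBound} give the upper bound.

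For $k>j$ the bidisc $B_j$ lies in $\{|z|\leq\sqrt{R_k}\}$. So the product of the factors with $k>j$ has modulus at least $1/2$ on $B_j$. For $k<j$ we have $R_j\geq8R_k$, and on $B_j$
$$|x/R_k-1|\geq3,\qquad1+|z|/R_k\leq5\,|x/R_k-1| .$$
Since $L_k\geq\ell_k$, estimate \eqref{Factor} gives $|f_k|\geq1$ there, and likewise $|g_k|\geq1$.
\end{proof}

We put $F=\prod f_j$, $G=\prod g_j$ and $H_j=FG/(f_jg_j)$. The next lemma selects the clusters $Z_j$ among the common zeros of $F$ and $G$.

\begin{lemma}\label{Idempotent} There exist $\tau,u,v\in A_p(\C^2)$ such that
\begin{equation}\label{Quadric}
\tau(1-\tau)=Fu+Gv,
\end{equation}
$\tau=0$ on $\bigcup Z_j$, and $\tau=1$ at all other common zeros of $F$ and $G$.
\end{lemma}
\begin{proof} Put $E_j=(x/R_j)^{AK_j}$, where the positive integer $A$ is chosen below. The constants $C$ do not depend on $A$, while the constants $C_A$ may.

On $\widehat Z_j$ we have $|x/R_j-1|\leq2e^{-3L_j}$. Since $K_j\leq CL_j^2$, it follows that $|H_jE_j|\geq1/C_A$ there. Let $b_j$ be the interpolant from Lemma~\ref{Cluster}(b) which equals $1/(H_jE_j)$ on $Z_j$ and $0$ on $\widehat Z_j\setminus Z_j$. For $|z|\leq r$ we get from \eqref{LogBound} and \eqref{Tangent}
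\begin{equation}\label{bEstimate}
\begin{gathered}
|b_j|\leq C_A\ell_j\left(e^{3L_j}(1+r/R_j)\right)^{4\ell_j}\leq C_Ae^{13p_j+p(r)},\\
|E_jb_j|\leq e^{C_Ap(r)+(13-A)p_j}.
\end{gathered}
\end{equation}
The function $\tau_j=H_jE_jb_j$ equals $1$ on $Z_j$ and vanishes at all other common zeros of $F$ and $G$.

The entire function $b_j(1-\tau_j)$ vanishes on $\widehat Z_j$. By Lemma~\ref{Cluster}(d)
$$b_j(1-\tau_j)=u_jf_j+v_jg_j$$
with entire $u_j,v_j$. Put $r'=\max(r,R_j)$, and apply \eqref{Norms} in the coordinates $\zeta_j$ with the radius $2e^{3L_j}r'/R_j$. For $|z|\leq r$ we obtain
$$|u_j|,|v_j|\leq4e^{6p_j}\sup_{|z|\leq5r'}|b_j(1-\tau_j)|
\leq C_A\,e^{Cp(r)+Cp_j}\,(5r'/R_j)^{AK_j}.$$
The product $(r/R_j)(5r'/R_j)$ equals $5r/R_j$ if $r\leq R_j$, and is at most $(5r/R_j)^2$ otherwise. So \eqref{Tangent}, applied at $5r$, gives
\begin{equation}\label{uEstimate}
|E_ju_j|,\ |E_jv_j|\leq e^{C_Ap(r)+(C-A)p_j}.
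\end{equation}

We fix $A$ so large that the coefficients of $p_j$ in \eqref{uEstimate} and in the last estimate of \eqref{bEstimate} are at most $-1$. Since $\sum e^{-p_j}<\infty$, the function $\tau=1-\sum\tau_j$ belongs to $A_p$. Moreover
\begin{align*}
\tau(1-\tau)&=\sum_j\tau_j(1-\tau_j)-\sum_{j\neq k}\tau_j\tau_k\\
&=F\sum_j\frac{G}{g_j}E_ju_j+G\sum_j\frac{F}{f_j}E_jv_j
-FG\sum_{j\neq k}\frac{H_j}{f_kg_k}E_jb_jE_kb_k .
\end{align*}
By Lemma~\ref{Products} the three sums in the last line belong to $A_p$. This proves \eqref{Quadric}.
\end{proof}

Combining these lemmas with Proposition~\ref{Local} we obtain the following estimate.

\begin{proposition}\label{Global} For every $q\geq1$ there exists $c>0$ such that the following holds for all large $j$ with $q_j=q$. Let $\Phi$ and $\Gamma_0$ be matrices of sizes $(q+1)\times q$ and $(q+1)\times3$, holomorphic near $B_j$, with
$$\Delta(\Phi)=0\ \text{on}\ Z_j,\qquad\Delta(\Phi)\,\Gamma_0=(F,G,\tau).$$
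\indent Then
\begin{equation}\label{GlobalEstimate}
\log\sup_{B_j}\big(|\Phi|+|\Gamma_0|\big)\geq c\,\ell_jp_j .
\end{equation}
\end{proposition}
\begin{proof} Let $S\geq0$ be such that $|\Phi|+|\Gamma_0|\leq e^S$ on $B_j$. We use the coordinates $\zeta_j$, in which $B_j$ has radius $T^3/2\geq2T^2$, where $T=e^{L_j}$.

By Lemma~\ref{Products}, $f_{Z_j}$ and $g_{Z_j}$ are multiples of $F$ and $G$ on $B_j$, with holomorphic factors bounded by $2e^{6p_j}$. The function $t_{Z_j}-\tau$ vanishes on $\widehat Z_j$ and is bounded by $e^{Cp_j}$ on $B_j$. By Lemma~\ref{Cluster}(d) it is a combination of $f_{Z_j}$ and $g_{Z_j}$ whose coefficients have norm $\|\cdot\|_{T^2}$ at most $e^{Cp_j}$.

Hence \eqref{Presentation} holds for $Z_j$, with $\|\Phi\|_{T^2},\|\Gamma\|_{T^2}\leq e^{S+Cp_j}$. Proposition~\ref{Local} gives
$$S+Cp_j>c(q)N_jL_j=c(q)\ell_jp_j,$$
and \eqref{GlobalEstimate} follows because $\ell_j\to\infty$.
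\end{proof}

To prove item (iii) of Theorem~\ref{Main} we take the ideal $(F,G,\tau)$. Its zero set is $\bigcup Z_j$, and its zeros are simple by Lemmas~\ref{Cluster}(c) and \ref{Products}. Suppose that it had two generators. They would be the signed maximal minors of a $2\times1$ matrix $\Phi$ over $A_p$, and $\Gamma_0$ could also be taken over $A_p$. The left-hand side of \eqref{GlobalEstimate} would then be $O(p_j)$, which is impossible.

For items (i) and (ii) we use the standard rank two idempotent on the quadric \eqref{Quadric} (see \cite{ADF}):
$$M=\begin{pmatrix}F&G\\-v&u\end{pmatrix},\qquad
P=\begin{pmatrix}\tau I_2&M\\ \adj M&(1-\tau)I_2\end{pmatrix}.$$
Since $\det M=\tau(1-\tau)$, we have $P^2=P$, and the trace of $P$ is $2$. For the standard symplectic form on $\C^2$ the adjoint of $M$ is $\adj M$. So $P$ is self-adjoint for the direct sum of two such forms. The form therefore restricts to a unimodular alternating form on the image of $P$, and the determinant of the image is trivial.

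Let $U,V$ be an $s$-stable trivialization of $P$ near $B_j$, where $q_j=s+1$. The second column of $P$ is $\sigma=(0,\tau,-G,F)^{\mathsf T}$. Put $\Sigma=\sigma\oplus I_s$ and $\Phi=V\Sigma$. Then $\Phi$ has size $(s+2)\times(s+1)$, and its first column vanishes on $Z_j$. Also $U\Phi=(P\oplus I_s)\Sigma=\Sigma$.

Up to sign, $F$, $G$ and $\tau$ are maximal minors of $\Sigma$. So the Cauchy--Binet formula gives $\Delta(\Phi)\Gamma_0=(F,G,\tau)$, where the entries of $\Gamma_0$ are, up to sign, minors of $U$. By Proposition~\ref{Global}, for all large $j$ with $q_j=s+1$,
\begin{equation}\label{FrameEstimate}
\log\sup_{B_j}\big(|U|+|V|\big)\geq c\,\ell_jp_j,
\end{equation}
where $c>0$ depends on $s$. For $U,V$ over $A_p$ the left-hand side would be $O(p_j)$. This proves item (i).

Now let $p(r)=1+r^\rho$, and suppose first that $\rho\leq1$. The last three terms of the minimum in \eqref{Parameters} are then at least $2^{-j}R_j^{\rho/2}$ for large $R_j$. So we can choose the radii so that the minimum is attained at the first term. Then
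$$\ell_jp_j\geq c\,R_j^{10\rho/9}/\log R_j,$$
and \eqref{Order} follows from \eqref{FrameEstimate}. For $\rho=1$ the matrices $P_j(z)=P(4R_jz)$ with $q_j=1$, and the numbers $M_j=e^{CR_j}$, give the statement of Remark~2.

If $\rho>1$, we choose an integer $k\geq\rho$, construct $P$ for the weight $1+r^{\rho/k}$, and consider $P(x^k,y^k)$. This matrix has entries in $A_p$, and its image has trivial determinant. Near $B_j$ there is a holomorphic branch of $(x^{1/k},y^{1/k})$, with values in $\{|z|\leq(2R_j)^{1/k}\}$. Composing a stable trivialization of $P(x^k,y^k)$ with this branch, we get a stable trivialization of $P$ near $B_j$. Estimate \eqref{FrameEstimate} again gives \eqref{Order}, and Theorem~\ref{Main} is proved.

\end{document}
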